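\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}

\title{What to Expect from a Majority Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whitmeyer proved that the marginals of dimension at most \(k\) of a random
vector \((X_1,\ldots,X_n)\) determine \(\E(X_1+\cdots+X_n)\), whenever it is
defined, precisely when \(k\ge\lceil n/2\rceil\). We give a short proof. For
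every \(n>2k\), a counterexample can be read off from the Fourier coefficients
of the function that records whether most of \(n\) points on a circle lie in a
given half of it.
\end{abstract}

\maketitle

\section{The marginal degree of sums, revisited}

Simons \cite{Simons} discovered that the laws of the summands fix the
expectation of a sum of two random variables, but need not fix that of a sum of
three. Puccetti, Rigo, Wang, and Wang \cite[Section~2]{PRWW} later gave two
explicit integer-valued triples with the same one-dimensional marginals and
with sums \(0\) and \(1\). How much of the joint law must one know when there
are \(n\) summands? Whitmeyer \cite{Whitmeyer} answered this question, and the
purpose of this note is to prove his theorem more simply.

Write \([n]\coloneqq\{1,\ldots,n\}\) and \(S(x)\coloneqq x_1+\cdots+x_n\). The
expectation \(\E W=\E W^+-\E W^-\in[-\infty,\infty]\) of a real random variable
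\(W\) counts as defined unless \(\E W^+=\E W^-=\infty\).

\begin{definition}[Whitmeyer \cite{Whitmeyer}]
Two random vectors \(X,Y\) in \(\R^n\) have the same \(k\)-marginals if
\((X_j)_{j\in T}\) and \((Y_j)_{j\in T}\) are equal in law for all
\(T\subseteq[n]\) with \(|T|\le k\). The marginal degree \(\sigma(n)\) is the
least \(k\in[n]\) such that \(\E S(X)=\E S(Y)\) for all \(X,Y\) that have the
same \(k\)-marginals and for which both expectations are defined.
\end{definition}

\begin{theorem}[Whitmeyer \cite{Whitmeyer}]\label{thm:main}
If \(n\ge2\), then \(\sigma(n)=\lceil n/2\rceil\).
\end{theorem}

The upper bound comes from Simons's theorem, just as in \cite{Whitmeyer}, and
the difficulty lies in the lower bound. The only earlier proof of it that we
know is Whitmeyer's. He obtains a signed measure on a hyperplane by duality and
an inductive interpolation lemma, and converts it into a pair of \(1\)-stable
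laws. We keep his plan of splitting a signed measure on a hyperplane and
comparing characteristic functions. What is new is the measure. One formula
defines it for all \(n>2k\), and its positive and negative parts, after adding
one atom and normalizing, are themselves the counterexample. We use only the
Fubini--Tonelli theorem and two textbook facts: a continuous function on a torus
is determined by its Fourier coefficients, and a probability law is determined
by its characteristic function.

\subsection{The upper bound}

For Simons's theorem we use the standard device of integrating tail
probabilities.

\begin{lemma}[Simons \cite{Simons}]\label{lem:simons}
For real random variables \(U,V\) with \(\E(U+V)\) defined,
\[
\E(U+V)=\int_\R\bigl(\PP(U>s)-\PP(-V>s)\bigr)\,ds.
\]
In particular, the law of \(U\) and the law of \(V\) fix this value.
\end{lemma}

\begin{proof}
Put \(p(s)\coloneqq\PP(-V\le s<U)\) and \(q(s)\coloneqq\PP(U\le s<-V)\), so that
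the integrand is \(p-q\). By Tonelli's theorem, \(\int p=\E(U+V)^+\) and
\(\int q=\E(U+V)^-\). At least one of these is finite, so we may subtract.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
If \(n\ge2\), then \(\sigma(n)\le\lceil n/2\rceil\).
\end{lemma}

\begin{proof}
With \(m\coloneqq\lceil n/2\rceil\), the \(m\)-marginals of \(X\) fix the laws of
\(U\coloneqq X_1+\cdots+X_m\) and \(V\coloneqq X_{m+1}+\cdots+X_n\). Apply
Lemma~\ref{lem:simons}.
\end{proof}

\subsection{The majority construction}

We look for a signed measure that lives on the hyperplane \(S=1\) and yet has
the same \(k\)-marginals as the point mass at the origin.

Let \(\T\coloneqq\R/\Z\) carry Lebesgue measure, and put
\(e(u)\coloneqq\exp(2\pi iu)\) and \(\1\coloneqq(1,\ldots,1)\). The Fourier
coefficients of a bounded measurable function \(g\) on \(\T^n\) are
\(\hat g(x)\coloneqq\int_{\T^n}g(t)e(-x\cdot t)\,dt\), for \(x\in\Z^n\).

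\begin{lemma}[Majority lemma]\label{lem:majority}
Let \(k\ge1\) and \(n>2k\). There is an absolutely summable
\(\mu\colon\Z^n\to\R\), vanishing off \(\{S=1\}\), such that
\begin{equation}\label{eq:key}
\sum_{x\in\Z^n}\mu(x)e(x\cdot t)=1
\end{equation}
for every \(t\in\T^n\) with at most \(k\) nonzero coordinates.
\end{lemma}

\begin{proof}
Let \(I\coloneqq[-\frac14,\frac14]\subset\T\). For \(t\in\T^n\), set \(h(t)=1\) if
more than half of the coordinates of \(t\) lie in \(I\), and \(h(t)=0\)
otherwise. Define
\[
f(t)\coloneqq\pi\int_\T h(t+s\1)\,e(-s)\,ds
\qquad\text{and}\qquad
\mu\coloneqq\hat f.
\]

\emph{Step 1: the vote.} Suppose that \(t\) has at most \(k\) nonzero
coordinates. Since \(n>2k\), more than half of the coordinates of \(t+s\1\)
equal \(s\). So \(h(t+s\1)=1\) exactly when \(s\in I\), and
\[
f(t)=\pi\int_{-1/4}^{1/4}e(-s)\,ds=1.
\]

\emph{Step 2: the support.} The function \(t\mapsto h(t+s\1)\) has Fourier
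coefficients \(\hat h(x)e(sS(x))\). By Fubini's theorem,
\[
\mu(x)=\pi\hat h(x)\int_\T e\bigl(s(S(x)-1)\bigr)\,ds=
\begin{cases}
\pi\hat h(x)&\text{if }S(x)=1,\\
0&\text{otherwise.}
\end{cases}
\]
These numbers are real because \(h\) is real and even.

\emph{Step 3: summability.} The function \(h\) is a sum of at most \(2^n\)
indicators of boxes \(J_1\times\cdots\times J_n\), where each \(J_j\) is \(I\) or
\(\T\setminus I\). For either arc \(J\), the modulus of \(\int_Je(-ms)\,ds\) is
\(1/2\) if \(m=0\) and at most \(1/(\pi|m|)\) for other integers \(m\). It is thus
always at most \(1/(1+|m|)\), and so
\[
|\hat h(x)|\le2^n\prod_{j=1}^n(1+|x_j|)^{-1}.
\]
If \(x_\ell\) is a coordinate of largest modulus, then
\(1+|x_\ell|\ge\prod_{j\ne\ell}(1+|x_j|)^{1/(n-1)}\), whence
\[
|\hat h(x)|\le2^n\prod_{j\ne\ell}(1+|x_j|)^{-n/(n-1)}.
\]
On \(\{S=1\}\), the coordinates \((x_j)_{j\ne\ell}\) determine \(x\). Summing over
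them and over the \(n\) choices of \(\ell\) gives
\[
\sum_{x\in\Z^n}|\mu(x)|
\le\pi n2^n\Bigl(\sum_{m\in\Z}(1+|m|)^{-n/(n-1)}\Bigr)^{n-1}<\infty.
\]

\emph{Step 4: inversion.} Moving one coordinate of \(t\) by a distance
\(\varepsilon\) changes \(h(t+s\1)\) only for \(s\) in a set of measure at most
\(2\varepsilon\), so \(f\) is continuous. By Step~3, the series
\(\sum_x\mu(x)e(x\cdot t)\) converges uniformly. Its sum is a continuous function
with the same Fourier coefficients as \(f\), and therefore equals \(f(t)\) at
every \(t\). Now \eqref{eq:key} follows from Step~1.
\end{proof}

\subsection{From the signed measure to the lower bound}

\begin{lemma}[Lower bound]\label{lem:lower}
Let \(k\ge1\) and \(n>2k\). There are random vectors \(X,Y\) in \(\Z^n\) with the
same \(k\)-marginals such that \(S(X),S(Y)\in\{0,1\}\) and \(\E S(X)\ne\E S(Y)\).
\end{lemma}

\begin{proof}
Take \(\mu\) from Lemma~\ref{lem:majority}, with positive and negative parts
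\(\mu^+\) and \(\mu^-\). At \(t=0\), \eqref{eq:key} says that \(\mu\) has total
mass \(1\). Hence \(\mu^+\) and \(\mu^-+\delta_0\) have the same total mass
\(M\in[1,\infty)\), where \(\delta_0\) is the unit mass at the origin. Let
\[
X\sim\frac{\mu^+}{M}
\qquad\text{and}\qquad
Y\sim\frac{\mu^-+\delta_0}{M}.
\]
If \(t\in\R^n\) has at most \(k\) nonzero coordinates, then by \eqref{eq:key},
\[
\E e(X\cdot t)-\E e(Y\cdot t)
=\frac1M\Bigl(\sum_x\mu(x)e(x\cdot t)-1\Bigr)=0.
\]
So for \(|T|\le k\), the vectors \((X_j)_{j\in T}\) and \((Y_j)_{j\in T}\) have the
same characteristic function, and hence the same law. Since \(\mu\) vanishes off
\(\{S=1\}\), we have \(S(X)=1\) almost surely, while \(S(Y)\) is \(0\) with
probability \(1/M\) and \(1\) otherwise. Thus \(\E S(X)=1\) and \(\E S(Y)=1-1/M\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every integer \(k\) with \(1\le k<\lceil n/2\rceil\) satisfies \(n>2k\), so
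Lemma~\ref{lem:lower} gives \(\sigma(n)\ge\lceil n/2\rceil\).
Lemma~\ref{lem:upper} is the reverse inequality.
\end{proof}

We close with two by-products, neither of which is needed for the theorem.

\begin{remark}[Arbitrary families of marginals]
Let \(\mathcal F\) be a nonempty family of subsets of \([n]\). The laws of
\((X_j)_{j\in T}\), \(T\in\mathcal F\), determine \(\E S(X)\) whenever it is
defined if and only if \(A\cup B=[n]\) for some \(A,B\in\mathcal F\).

If such \(A,B\) exist, apply Lemma~\ref{lem:simons} to the sums over \(A\) and
over \([n]\setminus A\). If not, let \(h(t)=1\) when \(\{j\colon t_j\notin I\}\) is
contained in a member of \(\mathcal F\), and \(h(t)=0\) otherwise. Suppose that
\(t\) vanishes outside some \(T\in\mathcal F\). For \(s\in I\), the set
\(\{j\colon t_j+s\notin I\}\) lies in \(T\). For \(s\notin I\), it contains
\([n]\setminus T\) and so lies in no member of \(\mathcal F\). Thus \(f(t)=1\), as
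in Step~1. Steps~2--4 use only that \(h(t)\in\{0,1\}\) is a function of the set
\(\{j\colon t_j\in I\}\). The proof of Lemma~\ref{lem:lower} then gives \(X,Y\)
with equal marginals on every \(T\in\mathcal F\) and \(\E S(X)\ne\E S(Y)\).
\end{remark}

\begin{remark}[Constant sums]
In Whitmeyer's examples both sums are constant. A convolution gives ours this
feature too. The translate \(\lambda(x)\coloneqq\mu(x+(1,0,\ldots,0))\) lives on
the group \(H\coloneqq\{x\in\Z^n\colon S(x)=0\}\). On \(H\), write
\(\lambda=\lambda_0+\rho\) with \(\lambda_0\) finitely supported and
\(\sum|\rho|<1/2\), so that \(\sum\lambda_0>1/2\). Let
\(\beta(x)\coloneqq\exp(-\varepsilon\|x\|)\) for \(x\in H\). As
\(\varepsilon\downarrow0\), the ratio \((\beta*\lambda_0)/\beta\) tends to
\(\sum\lambda_0\) uniformly on \(H\), so we may fix \(\varepsilon>0\) with
\(\beta*\lambda_0\ge\beta/2\). Then
\[
\alpha\coloneqq\sum_{r\ge0}\beta*(2|\rho|)^{*r}
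\]
is positive and summable on \(H\), and
\(\alpha*\lambda_0\ge\alpha/2\ge\alpha*|\rho|\). Hence \(\alpha*\lambda\ge0\), and
so \(\alpha*\mu\ge0\). Once \(\alpha\) is scaled to have mass \(1\), the measures
\(\alpha\) and \(\alpha*\mu\) are probability laws on \(\{S=0\}\) and \(\{S=1\}\),
respectively. By \eqref{eq:key}, they have the same \(k\)-marginals.
\end{remark}

The estimate in Step~3 is of a familiar kind. For instance, Borda \cite{Borda}
uses a similar one to prove absolute convergence of Fourier series in his study
of linear flows on the torus.

\end{document}
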